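\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Integral points in multi-parameter orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cO_1,\dots,\cO_r$ be unbounded orbits of real algebraic numbers under polynomials with real algebraic coefficients. Suppose that the degrees are powers of one integer, and that none of the polynomials is conjugate to a powering map or, up to sign, to a Chebyshev polynomial. We prove that an algebraic function on $\cO_1\times\dots\times\cO_r$ takes only finitely many values in any finitely generated multiplicative group. Thus the points of this $r$-parameter orbit that are $S$-integral relative to an arbitrary hypersurface $P=0$ lie on finitely many level sets of $P$. We also obtain Silverman's theorem on integral points, relative to arbitrary hypersurfaces, for a class of orbits of non-split endomorphisms of projective space.

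The main tool is a version of Runge's method for tuples of points whose heights have different orders of magnitude. It rests on the product theorem of Faltings.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Siegel \cite{Siegel} showed that an affine curve with three or more points at infinity has finitely many integral points. Silverman \cite{Sil} derived from this a theorem in dynamics: an orbit of a rational function of degree at least two contains finitely many points that are integral relative to a given nonexceptional point. The proof pulls the given point back until it has three preimages.

In higher dimension, the inverse images of a divisor usually remain irreducible. The degeneracy of integral points on their complements is predicted by Vojta's conjecture, but is not known. Yasufuku \cite{Yas} extended Silverman's theorem under that conjecture, and Levin and Yasufuku \cite{LY} asked whether a Zariski dense set of integral points in an orbit always comes from a totally invariant subvariety. Huang and Xie \cite{HX} recently treated invariant curves in $\bP_2$, and long runs of consecutive integral points for other curves, provided that the curve avoids the exceptional points. Bell, Chen and Hossain \cite{BCH} described the times at which a function along an orbit is an $S$-unit, up to a set of density zero.

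One may also let each coordinate run on its own clock. Ghioca, Tucker and Zieve \cite{GTZ} determined when a line meets a product of two polynomial orbits infinitely often. Corvaja, Sookdeo, Tucker and Zannier \cite{CSTZ} proved that $f^{\circ m}(u)$ is $S$-integral relative to $f^{\circ n}(w)$ for only finitely many $(m,n)$, if $u$ and $w$ are not preperiodic and $f$ is not conjugate to a powering map. Their proof needs the diagonal to be invariant, so that its inverse images have many components. They ask what happens for two different maps.

Our main theorem allows any number of different polynomials, independent parameters, and any divisor. Call a polynomial of degree $d\ge2$ \emph{special} if it is linearly conjugate over $\bC$ to $x^d$ or to $\pm T_d$, where $T_d$ is the Chebyshev polynomial.

\begin{theorem}\label{main}
Let $f_1,\dots,f_r$ be nonspecial polynomials with real algebraic coefficients, whose degrees are at least $2$ and are powers of one integer. Let $u_1,\dots,u_r$ be real algebraic numbers whose orbits $\cO_i=\{f_i^{\circ n}(u_i): n\ge 0\}$ are unbounded. Let $K$ be a number field, let $\Gamma\subset K^*$ be a finitely generated group, and let $E\in\Qbar[x_1,\dots,x_r,T]$. Then only finitely many elements of $\Gamma$ are roots of a nonzero polynomial of the form
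\[ E(x,T),\qquad x\in\cO_1\times\dots\times\cO_r. \]
The same holds with $\Gamma\cdot(K^*)^D$ in place of $\Gamma$, for some integer $D\ge1$.
\end{theorem}

Every infinite orbit of an integer under a polynomial in $\bZ[x]$ is unbounded. The theorem is a statement of Mordell--Lang type: an irreducible subvariety of $\bA^r\times\bG_m$ that meets $\cO_1\times\dots\times\cO_r\times\Gamma$ in a dense set has the form $W\times\bG_m$ or $W\times\{\gamma\}$. For integral points it gives the following.

\begin{cor}\label{integral}
Keep the hypotheses of Theorem~\ref{main}, with the $f_i$ and $u_i$ defined over $K$. Let $S$ be a finite set of places of $K$ and let $P\in K[x_1,\dots,x_r]$ be nonconstant.
\begin{enumerate}
\item The points of $\cO_1\times\dots\times\cO_r$ that are $S$-integral relative to $P=0$ lie on finitely many hypersurfaces $P=\gamma$.
\item The set of $(m,n)$ such that $f_1^{\circ m}(u_1)$ is $S$-integral relative to $f_2^{\circ n}(u_2)$ is finite, unless $f_1(x)$ and $f_2(x-\gamma)+\gamma$ have a common iterate for some $\gamma\ne0$.
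\end{enumerate}
\end{cor}

The method is not confined to maps acting coordinatewise. The next theorem answers the question of Levin and Yasufuku for a class of orbits of maps such as $(x^2+y,\,y^2+x)$. The condition on $u$ holds for a subset of $\bZ^r$ of density one.

\begin{theorem}\label{nonsplit}
Let $\Phi=(\Phi_1,\dots,\Phi_r)$ have real algebraic coefficients, with
\[ \Phi_i=c_ix_i^d+(\text{terms of total degree less than }d),\qquad c_i\neq0,\quad d\ge2. \]
There is a constant $C$ with the following property. Let $u$ be a real algebraic point such that $\min_i|u_i|^d\ge C\max(1,|u_1|,\dots,|u_r|)^{d-1}$, and suppose that its orbit is Zariski dense. Let $H\subset\bA^r$ be a hypersurface over $\Qbar$ with $(\Phi^{\circ2})^{-1}(H)\neq H$. Then, for every number field of definition and every finite set $S$ of its places, the orbit of $u$ contains only finitely many points that are $S$-integral relative to $H$.
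\end{theorem}

For the diagonal in dimension two, a shorter argument works over every number field and in all degrees, under a condition on canonical heights.

\begin{theorem}\label{two}
Let $f,g\in K[x]$ be nonspecial of degrees $d,e\ge2$, and let $u,w\in K$ be points that are not preperiodic for $f$ and $g$ respectively. Let $\lambda_v$ and $\lambda'_v$ be their local canonical heights. Suppose that the vectors $(\lambda_v)_v$ and $(\lambda'_v)_v$ are not proportional, or that $d=e$ and $\hat h_f(u)/\hat h_g(w)\notin d^{\bZ}$. Then for every finite set of places $S$, there are only finitely many $(m,n)$ such that $f^{\circ m}(u)$ is $S$-integral relative to $g^{\circ n}(w)$.
\end{theorem}

These results are unconditional but, unlike those of \cite{CSTZ}, they are not effective. They do not settle the question of \cite{CSTZ} for arbitrary rational functions; see Section~\ref{questions}.

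\bigskip

Here is the idea of the proof of Theorem~\ref{main}. Going back $k$ steps in each orbit turns the dominant term of a function into a $D$-th power, where $D=d^k$. The $D$-th root of the function then has a power series expansion at infinity. Since $\Gamma/\Gamma^D$ is finite, the quotient of the roots attached to two solutions lies in a field of bounded degree. We show by Runge's method \cite{Runge} that this is impossible for large $D$.

The difficulty in the multi-parameter problem is that the coordinates may have heights of different orders of magnitude. The smaller ones cannot be treated as moving targets in the Subspace Theorem, because their $D$-th roots lie in varying number fields. We keep all of them as variables instead. This leads to Theorem~\ref{runge}, which involves no dynamics.

Several ingredients come from earlier work. Expansion about a dominant term is the device used by Corvaja and Zannier \cite{CZ} for power sums. For a single variable, estimates like Theorem~\ref{runge} are due to Sprind\v{z}uk and Bombieri \cite{Bom}. Comparing two distant solutions is the Thue--Siegel principle, and our use of the product theorem is modelled on \cite{Fal,FW}. The algebraicity argument in Lemma~\ref{construct} is of the kind used by Nguyen \cite{Ng} and Xie \cite{Xie} for values of B\"ottcher coordinates.

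The paper is arranged as follows. Section~\ref{nota} sets up notation. Section~\ref{scales} contains the theorem of Runge type, and Section~\ref{bott} describes the orbits near infinity. In Section~\ref{fini} we prove Theorems~\ref{main} and~\ref{nonsplit}, and in Section~\ref{twomaps} we prove Theorem~\ref{two}. We close with the special polynomials and some open questions.

\section{Notation}\label{nota}

We regard $\Qbar$ as a subfield of $\bC$. For a place $v$ of a number field $K$, the absolute value $|\cdot|_v$ extends the usual or $p$-adic one, and $n_v=[K_v:\bQ_v]/[K:\bQ]$. The height of a tuple is
\[ h(x_1,\dots,x_m)=\sum_v n_v\log\max(1,|x_1|_v,\dots,|x_m|_v), \]
and the height of a polynomial is that of its tuple of coefficients. \emph{Liouville's inequality} says that $\bigl|\log|x|\bigr|\le[\bQ(x):\bQ]\,h(x)$ for $x\in\Qbar^*$.

A point is $S$-integral relative to a hypersurface if their closures in the standard model do not meet above any place outside $S$. Enlarging $S$ only adds integral points. For $S$ large enough, a polynomial orbit consists of points whose coordinates are $S$-integers, and such a point $x$ is $S$-integral relative to $P=0$ exactly when $P(x)$ is an $S$-unit.

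To avoid repeated passage to subsequences, we fix a nonprincipal ultrafilter on a countable set of indices $\nu$. ``Most $\nu$'' means all $\nu$ in some member of the ultrafilter, and we identify sequences that agree for most $\nu$. Limits, inequalities and the symbols $O$, $o$ for such sequences refer to the ultrafilter. The complex sequences form an algebraically closed field. So do the sequences of algebraic numbers of bounded degree; we call this field $\bB$.

A \emph{scale} is a real sequence $N\to\infty$. We put
\[ \bL(N)=\{c\in\bB : h(c)=o(N)\}. \]
This is an algebraically closed field containing $\Qbar$. Its nonzero elements have absolute value $e^{o(N)}$.

Let $Y=(Y_1,\dots,Y_\rho)$. A series $g=\sum g_\gamma Y^\gamma\in K[[Y]]$ has \emph{size at most $\sigma$} if there are real numbers $r_v\geq1$, almost all equal to $1$, such that
\[ \sum_v n_v\log r_v\le\sigma\qquad\text{and}\qquad |g_\gamma|_v\le r_v^{|\gamma|+1}\quad\text{for all }v,\gamma. \]
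The next lemma is a form of Eisenstein's theorem. The implied constants depend only on $\rho$ and $D$.

\begin{lemma}\label{size}
Let $\sigma\ge1$.
\begin{enumerate}
\item Let $A(Y,W)$ have size at most $\sigma$, with $A(0,0)=0$ and $\partial_WA(0,0)\neq0$. Then the series $W(Y)$ with $W(0)=0$ and $A(Y,W(Y))=0$ has size $O(\sigma)$.
\item If $g,g'$ have size at most $\sigma$, then $g+g'$ and $gg'$ have size $O(\sigma)$. So do $1/g$ if $g(0)\neq0$, and the root $g^{1/D}$ with constant term $1$ if $g(0)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=\partial_WA(0,0)$ and $R_v=r_v^2\max(1,|a|_v^{-1})$, so that $\sum n_v\log R_v\le4\sigma$. Dividing by $a$, write the equation as $W=\sum e_{\gamma,l}Y^\gamma W^l$, where $|\gamma|\ge1$ or $l\geq2$ in each term. Then $|e_{\gamma,l}|_v\le R_v^{|\gamma|+l}$. After rescaling $Y$ by $R_v^{-3}$ and $W$ by $R_v^{-2}$, all coefficients have absolute value at most $1$. At a finite place the same is then true of the solution. At an infinite place the solution is majorized by that of the equation with all $e_{\gamma,l}=1$, which is a fixed convergent series. This proves (1).

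In (2), sums and products are immediate. For the rest, apply (1) to $g\cdot(g(0)^{-1}+W)-1$ and to $(1+W)^D-g$.
\end{proof}

Fix a scale $N$ and an algebraically closed subfield $\bL\subseteq\bL(N)$. Let $\cS$ be the ring of sequences $(g_\nu)$ of series of size $o(N)$ over number fields of bounded degree. By Lemma~\ref{size}, it is a henselian local ring with residue field $\bL(N)$. The ring $\bL\langle Y\rangle$ of power series over $\bL$ that are algebraic over $\bL(Y)$ is the henselization of $\bL[Y]$ at the origin \cite[\S\S43--44]{Nag}. It therefore has a unique local $\bL[Y]$-homomorphism $g\mapsto(g_\nu)$ to $\cS$. By uniqueness, this is compatible with composition of series, and $g_\nu=g$ for $g\in\Qbar\langle Y\rangle$.

Let $A(Y,W)$ be the irreducible equation of $g\in\bL\langle Y\rangle$, with one coefficient equal to $1$, and put $\deg g=\deg_WA$. Since $\bL$ is algebraically closed, $A$ stays irreducible over the field of all complex sequences. Hence $A_\nu$ is the irreducible equation of $g_\nu$ over $\bC$ for most $\nu$. By uniqueness, $A_\nu$ is defined over any number field that contains the coefficients of $g_\nu$.

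We call $y\in\bB^\rho$ a \emph{point at scale $N$}, with constants $B,\delta>0$, if its coordinates are algebraically independent over $\bL(N)$ and
\[ h(y_i)\le BN,\qquad |y_i|\le e^{-\delta N}\qquad(1\le i\le\rho). \]
The series in $\cS$ have radius of convergence at least $e^{-o(N)}$, so $g(y)=(g_\nu(y_\nu))$ is defined for $g\in\bL\langle Y\rangle$. It is a root of the nonzero polynomial $A(y,W)$. This has three consequences.
\begin{itemize}
\item The map $g\mapsto g(y)$ is an injective homomorphism $\bL\langle Y\rangle\to\bB$.
\item We have $h(g(y))\le CBN$, with $C$ depending only on $g$.
\item The degree of $g_\nu(y_\nu)$ over the field generated by $y_\nu$ and the coefficients of $g_\nu$ is at most $\deg g$.
\end{itemize}

\section{Runge's method at several scales}\label{scales}

Let $Y_1,\dots,Y_s$ now be blocks of $\rho_1,\dots,\rho_s$ variables. The \emph{index} of a holomorphic function at a point, with respect to $(d_1,\dots,d_s)$, is the least value of $\sum_j|I_j|/d_j$ over the multi-indices $(I_1,\dots,I_s)$ of its nonzero Taylor coefficients.

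We use the product theorem of Faltings \cite[\S3]{Fal} in the following form. It is the Corollary in \cite[\S1]{Ev}, with the proper subvariety given there enlarged to a hypersurface by means of its Chow form.

\begin{theorem}[Product theorem]\label{product}
Given $s\ge2$, $\rho_1,\dots,\rho_s$ and $\epsilon>0$, there is a constant $C$ with the following property. Let $R$ be a nonzero polynomial over a number field $K$, of total degree at most $d_j$ in $Y_j$, where $d_{j+1}\ge Cd_j$ for $j<s$. Suppose that $R$ has index greater than $\epsilon$ at an algebraic point $(y_1,\dots,y_s)$. Then some $y_j$ is a zero of a nonzero polynomial of degree at most $C$, defined over an extension of $K$ of degree at most $C$, and of height at most
\[ C\,\frac{h(R)+d_1+\dots+d_s}{d_j}. \]
\end{theorem}

The essential feature of the next theorem is that its bound depends neither on $D$ nor on the series $G_j$.

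\begin{theorem}\label{runge}
Let $s\ge2$, and let $N_1,\dots,N_s$ be scales with $N_{j+1}=o(N_j)$. For each $j$, let $y_j\in\bB^{\rho_j}$ be a point at scale $N_j$ with constants $B,\delta$, and let $G_j\in\bL(N_j)\langle Y_j\rangle$ have constant term $1$. Fix an integer $D\geq1$, and put
\[ w_j=G_j^{1/D},\qquad z=w_1(y_1)\cdots w_s(y_s). \]
Suppose that, for most $\nu$, a number field $K_\nu$ of degree at most $m$ contains $z$, the coordinates of the $y_j$, the coefficients of the $G_j$, and the values $G_j(y_j)$. Then, with $\rho=\sum\rho_j$, we have
\[ \deg w_j<4\,(4m\rho B/\delta)^{\rho}\qquad\text{for every }j. \]
\end{theorem}

\begin{proof}
Put $\theta=\delta/(4m\rho B)$ and $Q=\lceil4\theta^{-\rho}\rceil$, and suppose that $\deg w_i\ge Q$ for some $i$. We work with each $\nu$ separately and omit it from the notation. Let $Z=\prod_jw_j(Y_j)$, and let $A(Y,W)$ be its irreducible equation over $K_\nu$. Then $\deg_WA\le\Delta$, where $\Delta=\prod_j\deg w_j$ is independent of $\nu$.

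The series $1,Z,\dots,Z^{Q-1}$ are linearly independent over $\bC[Y]$. To see this, write $Z=w_iw'$ and suppose that $\sum_l (P_lw'^{\,l})w_i^l=0$. Take the coefficient of any monomial in the variables outside $Y_i$. This gives a relation among $1,w_i,\dots,w_i^{Q-1}$ over $\bC[Y_i]$, which must be trivial. So every $P_l$ is zero. In particular, $\deg_WA\ge Q$.

We choose a parameter $T=T_\nu$ so large that $N_1$, $h(z)$, the degree and height of $A$, and the logarithm of the discriminant of $K_\nu$ are all $o(T)$. Put $L_j=\lceil\theta T/N_j\rceil$. Give the monomial $Y_1^{\gamma_1}\cdots Y_s^{\gamma_s}$ the weight $\|\gamma\|=\sum_jN_j|\gamma_j|$.

\smallskip
\emph{The auxiliary function.} We look for a nonzero $P\in K_\nu[Y,W]$, of degree less than $L_j$ in each variable of $Y_j$ and less than $Q$ in $W$, such that
\[ \Theta(Y)=P(Y,Z(Y)) \]
contains no monomial of weight less than $T$. There are at most $2\prod_j(T/N_j)^{\rho_j}$ equations, and at least $Q\theta^\rho\prod_j(T/N_j)^{\rho_j}$ unknowns, which is at least twice as many.

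The entries of the system are coefficients of the $Z^l$, with $l<Q$, whose exponents satisfy $|\gamma_j|<T/N_j$. Since $w_j^l$ has size $o(N_j)$, the tuple of all entries has height $\sum_j(T/N_j+1)\,o(N_j)=o(T)$. Siegel's lemma \cite[\S2.9]{BG} gives a solution with $h(P)=o(T)$.

The coefficient of $Y^\gamma$ in $\Theta$ has absolute value at most $\exp(o(T)+o(1)\|\gamma\|)$, uniformly in $\gamma$. Substitute $Y=y(1+\eta)$, coordinatewise, with $\eta$ in the closed unit polydisc. Then $|Y^\gamma|\le\exp(-(\delta-o(1))\|\gamma\|)$, so
\[ |\Theta(y(1+\eta))|\le e^{o(T)}\sum_{\|\gamma\|\ge T}e^{-3\delta\|\gamma\|/4}\le e^{-\delta T/2+o(T)}. \]
Write $\Theta(y(1+\eta))=\sum_I\Theta_I\eta^I$. By Cauchy's inequalities,
\begin{equation}\label{small}
\log|\Theta_I|\le-\delta T/2+o(T)\qquad\text{for all }I.
\end{equation}

\smallskip
\emph{A nonzero coefficient.} Let $R(Y)$ be the resultant of $A$ and $P$ with respect to $W$. It is nonzero, because $A$ is irreducible and $\deg_WP<\deg_WA$. It has height $o(T)$, and its degree in $Y_j$ is at most $d_j=(\Delta\rho_j+1)L_j$. Moreover $d_{j+1}/d_j\to\infty$, and $\sum d_j=O(T/N_s)=o(T)$.

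Suppose that the index of $R$ at $y$ exceeds a fixed $\epsilon>0$ for most $\nu$. Then Theorem~\ref{product} gives, for some $j$, an equation for $y_j$ of bounded degree, over fields of bounded degree, and of height $o(T)/d_j=o(N_j)$. This contradicts the algebraic independence of $y_j$ over $\bL(N_j)$. So the index of $R$ is $o(1)$.

Since $R$ lies in the ideal $(A,P)$, we have $R=V(Y,Z)\,\Theta$ for a polynomial $V$. The index of $\Theta$ is therefore also $o(1)$. Thus we may choose $I$ with
\begin{equation}\label{nonzero}
\Theta_I\ne0,\qquad \|I\|=o(T).
\end{equation}

\smallskip
\emph{The height of this coefficient.} Let $A_j(Y_j,W)$ be the irreducible equation of $G_j$. Evaluation at $y_j$ is injective, so $\partial_WA_j(y_j,G_j(y_j))\neq0$. The polynomial $A_j(y_j(1+\eta_j),\,G_j(y_j)+W)$ is defined over $K_\nu$ and has size $O(N_j)$. By Lemma~\ref{size}, the series
\[ \widetilde w_j(\eta_j)=\left(\frac{G_j(y_j(1+\eta_j))}{G_j(y_j)}\right)^{1/D} \]
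is defined over $K_\nu$ and has size $O(N_j)$. Here the implied constant may depend on $D$ and $G_j$. Now
\[ \Theta(y(1+\eta))=P\Bigl(y(1+\eta),\ z\prod_j\widetilde w_j(\eta_j)\Bigr), \]
and $z\in K_\nu$. Hence $\Theta_I\in K_\nu$.

We bound $\Theta_I$ at each place and sum. The powers of the coordinates of $y$ contribute at most $\sum_j\rho_jL_jBN_j=\rho B\theta T+o(T)$ to its height. The series $\widetilde w_j^{\,l}$ contribute $O(\sum_j(|I_j|+1)N_j)$, which is $o(T)$ by \eqref{nonzero}. The coefficients of $P$ and the powers of $z$ contribute $o(T)$. Binomial coefficients and the number of terms contribute $O(\sum L_j)=o(T)$. Therefore
\[ h(\Theta_I)\le\frac{\delta T}{4m}+o(T). \]
Liouville's inequality gives $\log|\Theta_I|\ge-\delta T/4-o(T)$, contrary to \eqref{small}.
\end{proof}

\section{Orbits near infinity}\label{bott}

We now produce points at a given scale from an orbit. Powers of a tuple by an integer are taken coordinatewise. A \emph{B\"ottcher orbit of degree $d$} is a sequence
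\[ y(n)=\chi(b^{d^n})\in\bR_{>0}^{\,\rho}\qquad(n\text{ large}) \]
with the following properties.
\begin{itemize}
\item The numbers $b_1,\dots,b_\rho\in(0,1)$ are multiplicatively independent.
\item Each $\chi_i(t)=t_i(1+\cdots)$ is a convergent series over a real number field.
\item With $\beta=\chi^{-1}$, the map $\Psi(Y)=\chi(\beta(Y)^d)$ has components in $\Qbar\langle Y\rangle$.
\item The $y(n)$ are algebraic, of bounded degree and of height $O(d^n)$.
\end{itemize}
Thus $y(n+1)=\Psi(y(n))$, $\Psi_i=Y_i^d(1+\cdots)$, and $\beta\circ\Psi=\beta^d$.

The numbers $b^\alpha$, for $\alpha\in\bZ^\rho$, are distinct. Hence a nonzero convergent series evaluated at $y(n)$ has a single dominant term, and does not vanish for large $n$. If $n=(n_\nu)\to\infty$, the same holds for a nonzero polynomial over $\bL(d^n)$, since its nonzero coefficients have absolute value $\exp(o(d^n))$. So \emph{$y(n)$ is a point at scale $d^n$, with constants depending only on the orbit.}

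Let $A$ be a nonsingular matrix with rows $A_1,\dots,A_\rho\in\bN^\rho$, and suppose that $b_i=b'^{A_i}$ with $b'\in(0,1)^\rho$. Then the positive solution of $y_i(n)=y'(n)^{A_i}$ is again a B\"ottcher orbit. Indeed, $\chi'$ and $\Psi'$ are obtained from $\chi$ and $\Psi$ by monomial substitutions and by taking rational powers of series with constant term $1$. We call $y'$ a \emph{refinement} of $y$. The following lemma supplies refinements.

\begin{lemma}\label{cone}
Let $c_1,\dots,c_m\in(0,1)$ generate a multiplicative group $M$ of rank $\rho$. Then there are multiplicatively independent $b_1,\dots,b_\rho\in(0,1)$, each having a power in $M$, such that $c_i=b^{A_i}$ with $A_i\in\bN^\rho$ for all $i$.
\end{lemma}

\begin{proof}
The elements of $\Hom(M,\bR)$ that are positive on every $c_i$ form an open cone containing $-\log$. Choose linearly independent $\ell_1,\dots,\ell_\rho\in\Hom(M,\bZ)$ in this cone such that $-\log=\sum t_j\ell_j$ with all $t_j>0$. Put $b_j=e^{-t_j}$. Then $c=\prod b_j^{\ell_j(c)}$ for every $c\in M$, and the assertions follow.
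\end{proof}

\begin{lemma}\label{construct}
Let $\Lambda(\tau)=(\tau_1^dU_1(\tau),\dots,\tau_m^dU_m(\tau))$, where the $U_i$ are rational functions with real algebraic coefficients, regular at $0$, with $U_i(0)=1$. Let $a(n)$ be an orbit of $\Lambda$ with positive algebraic coordinates, such that $a(n)\to0$ and $h(a(n))=O(d^n)$. Then there are a B\"ottcher orbit $y$ of degree $d$ and series $q_i\in\Qbar\langle Y\rangle$ such that $a_i(n)=q_i(y(n))$ for large $n$. Each $b_j$ has a power in the group generated by the limits $c_i=\lim a_i(n)^{1/d^n}$.
\end{lemma}

\begin{proof}
The products $\tau_i\prod_{n\ge0}U_i(\Lambda^{\circ n}(\tau))^{1/d^{n+1}}$ converge near $0$. They have coefficients in the field of definition $K_0$ of $\Lambda$, and they conjugate $\Lambda$ to $t\mapsto t^d$. Let $\psi$ be the inverse map. Then $\psi_i=t_i(1+\cdots)$, and $a(n)=\psi(c^{d^n})$ for large $n$, with $c\in(0,1)^m$.

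Choose $b$ and the $A_i$ as in Lemma~\ref{cone}, numbered so that $A_1,\dots,A_\rho$ are linearly independent. Define $y(n)>0$ by $a_i(n)=y(n)^{A_i}$ for $i\le\rho$. Then $y(n)$ has bounded degree and height $O(d^n)$, and $y(n)=\chi(b^{d^n})$ for a map $\chi$ of the required form over $K_0$. Also $a_i(n)=q_i(y(n))$, where $q_i=\psi_i(\beta^{A_1},\dots,\beta^{A_m})$.

Suppose that some $q_i$ is transcendental. By linear algebra, for each $L$ there is a nonzero $P\in K_0[Y,W]$, of degree less than $L$ in each variable, such that the nonzero series $P(Y,q_i(Y))$ has order at least $L^{1+1/\rho}-1$. For large $n$, the number $P(y(n),a_i(n))$ is nonzero. It has bounded degree, height $O(Ld^n)$, and absolute value at most $\exp(-c'L^{1+1/\rho}d^n)$, with constants independent of $L\ge2$. For large $L$ this contradicts Liouville's inequality.

So the $q_i$ are algebraic. Since $\Psi^{A_i}=\Lambda_i(q)$ for $i\le\rho$, the map $\Psi$ is algebraic as well.
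\end{proof}

\begin{remark}\label{signs}
Suppose only that $U_i(0)\ne0$ and that the $a_i(n)$ are real and nonzero. Their signs are then eventually periodic, with period dividing $2$. Pass to $\Lambda^{\circ2}$ and to the even or the odd $n$. After changing the signs of some coordinates, the orbit is eventually positive, and so the new constants $U_i(0)$ are positive. Scaling the coordinates by positive algebraic numbers makes them equal to $1$. Thus Lemma~\ref{construct} applies to each parity class, with degree $d^2$.
\end{remark}

For the rest of this section, $y$ is a B\"ottcher orbit, $n=(n_\nu)\to\infty$, and $\bL$ is an algebraically closed subfield of $\bL(d^n)$. A \emph{monic series} over $\bL$ is an expression $F=Y^\alpha g$, where $\alpha\in\bZ^\rho$, $g\in\bL\langle Y\rangle$ and $g(0)=1$.

\begin{lemma}\label{puiseux}
Let $x\in\bB^*$ be algebraic over $\bL(y(n))$. After refining $y$, we have $x=cF(y(n))$, with $c\in\bL^*$ and $F$ a monic series over $\bL$.
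\end{lemma}

\begin{proof}
For some nonzero $p\in\bL[Y]$, the element $p(y(n))x$ is a root of $P(y(n),W)$, where $P\in\bL[Y][W]$ is monic with nonzero discriminant and nonzero constant term.

Any finite set of nonzero polynomials in $\bL[Y]$ become monomials times units of $\bL[[Y]]$ after a refinement. Indeed, each has a unique exponent $\alpha_0$ for which $b^{\alpha_0}$ is largest. It suffices to apply Lemma~\ref{cone} to the $b_i$ and to the numbers $b^{\alpha-\alpha_0}$, as $\alpha$ runs over the other exponents. We do this for $p$, for the discriminant, and for the constant term.

The Abhyankar--Jung theorem \cite{Ab} says that a monic polynomial whose discriminant is a monomial times a unit splits over $\bL[[Y^{1/e}]]$ for some $e$. So $P$ splits over $\bL\langle Y\rangle$ after one more refinement. Each root divides the constant term, and is therefore a monomial times a unit. Evaluating the factorization at $y(n)$ finishes the proof.
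\end{proof}

Let $F=Y^\alpha g$ be a monic series. For $k\geq1$ and $D=d^k$, define
\[ G_k=\frac{F\circ\Psi^{\circ k}}{Y^{D\alpha}},\qquad w_k=G_k^{1/D}. \]
These lie in $\bL\langle Y\rangle$ and have constant term $1$. For most $\nu$, their coefficients lie in the number field generated by those of $g_\nu$ and $\Psi$. This field does not depend on $k$.

\begin{lemma}\label{degree}
If $\deg w_k$ is bounded as $k\to\infty$, then $F=\beta^\alpha$. In particular, $g\in\Qbar\langle Y\rangle$, and $F(y(l))=(b^\alpha)^{d^l}$ for all large integers $l$.
\end{lemma}

\begin{proof}
Put $H_k=Y^\alpha w_k$ and $J=(F\circ\Psi)/F^d$. Then $J\in\bL\langle Y\rangle$ and $J(0)=1$. Since $H_k^D=F\circ\Psi^{\circ k}$, we have $(H_k\circ\Psi)/H_k^d=J^{1/D}\circ\Psi^{\circ k}$. Evaluating at $y(n)$ gives
\[ \zeta_k:=\frac{H_k(y(n+1))}{H_k(y(n))^d}=J^{1/D}(y(n+k)). \]
The series $J^{1/D}$ has size $o(d^n)$, so $|\zeta_k-1|\le\exp(-cd^{n+k})$, with $c>0$ independent of $k$.

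On the other hand,
\[ h\bigl(H_k(y(n))\bigr)=D^{-1}h\bigl(F(y(n+k))\bigr)\le Cd^n, \]
with $C$ independent of $k$, and likewise at $n+1$. By hypothesis, the degrees of these two numbers over $\bQ$ are also bounded independently of $k$. Liouville's inequality therefore forces $\zeta_k=1$ once $k$ is large. Then $J(y(n+k))=1$, and so $J=1$.

It follows that $g'=F/\beta^\alpha$ is a power series with constant term $1$ and $g'\circ\Psi=g'^{\,d}$. If $g'-1$ had finite order $e$, then $g'^{\,d}-1$ would have order $e$ and $g'\circ\Psi-1$ would have order at least $de$. Hence $g'=1$.
\end{proof}

\section{Finiteness}\label{fini}

We apply Theorem~\ref{runge} to two solutions at once.

\begin{proposition}\label{key}
Let $y_1,\dots,y_s$ be B\"ottcher orbits of the same degree $d$. Let $n_1,\dots,n_s$ be sequences with $n_s\to\infty$ and $n_j-n_{j+1}\to\infty$. Let $F_j=Y_j^{\alpha_j}g_j$ be a monic series over $\bL(d^{n_j})$, let $\kappa\in\Qbar^*$, and put
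\[ x=\kappa\prod_{j=1}^sF_j(y_j(n_j)). \]
Let $\Gamma\subset K^*$ be finitely generated, and suppose that for each $k$ we have $x_\nu\in\Gamma\cdot(K^*)^{d^k}$ for most $\nu$. Then $F_j=\beta_j^{\alpha_j}$ for every $j$.
\end{proposition}

\begin{proof}
Fix $k$, put $D=d^k$, and form the series $G_{j,k}$ and $w_{j,k}$ attached to $F_j$. Then $x=\kappa M^Dz^D$, where
\[ M=\prod_jy_j(n_j-k)^{\alpha_j},\qquad z=\prod_jw_{j,k}(y_j(n_j-k)). \]
Since $\Gamma/\Gamma^D$ is finite, we can also write $x=\gamma t^D$, with $t_\nu\in K^*$ and $\gamma$ constant. Thus $(Mz/t)^D=\gamma/\kappa$, and so $Mz/t$ is constant for most $\nu$.

We pass to the product ultrafilter on pairs $(\nu,\nu')$. A property holds for most pairs if, for most $\nu$, it holds for most $\nu'$. Every sequence gives two sequences indexed by pairs, and we mark the one depending on $\nu'$ with a prime. The $2s$ scales
\[ d^{n_1'-k},\ \dots,\ d^{n_s'-k},\ d^{n_1-k},\ \dots,\ d^{n_s-k} \]
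are separated as in Theorem~\ref{runge}, because $n_s(\nu')\to\infty$ for each fixed $\nu$. To them we attach the points $y_j(n'_j-k)$ and $y_j(n_j-k)$, and the series $G'_{j,k}$ and $G_{j,k}^{-1}$. The product of the values of the $D$-th roots is
\[ \frac{z'}{z}=\frac{Mt'}{M't}. \]

Consider the field generated over $K$ by the coefficients of the $g_j$ and $\Psi_j$, the points $y_j(n_j-k)$, the values $F_j(y_j(n_j))$, and the primed copies of all these. It contains $z'/z$, the coefficients of $G_{j,k}$, and the values
\[ G_{j,k}(y_j(n_j-k))=F_j(y_j(n_j))\,y_j(n_j-k)^{-D\alpha_j}, \]
together with their primed copies. Its degree is bounded independently of $k$, and the constants $B,\delta$ do not depend on $k$. Theorem~\ref{runge} therefore bounds $\deg w_{j,k}$ independently of $k$. Now apply Lemma~\ref{degree}.
\end{proof}

Recall that a polynomial $f$ of degree $d$ has a B\"ottcher coordinate $\varphi(x)=\ell x+a_0+a_1x^{-1}+\cdots$, with $\ell\ne0$ and $\varphi\circ f=\varphi^d$. We need a theorem of Nguyen \cite[Theorem~1.4]{Ng}. Let $\varphi_1,\dots,\varphi_m$ be B\"ottcher coordinates of nonspecial polynomials over $\Qbar$ of the same degree, let $x_1,\dots,x_m$ be algebraic numbers of large absolute value, and let $e_i\in\bZ$. \emph{If $\prod\varphi_i(x_i)^{e_i}$ is algebraic, then it is a root of unity.}

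\begin{proof}[Proof of Theorem~\ref{main}]
Replace the $f_i$ by even iterates of a common degree $d$. These are still nonspecial, and each orbit splits into finitely many orbits of eventually constant sign. After conjugating by real algebraic scalings, we may assume that each $f_i$ is monic and that $f_i^{\circ n}(u_i)\to+\infty$.

It is enough to prove the last assertion. If it fails, then there are distinct numbers $x_\nu\in\Gamma\cdot(K^*)^{d^\nu}$, for $\nu\geq1$, and exponents $m_i=m_i(\nu)$, such that $x_\nu$ is a root of the nonzero polynomial
\[ E\bigl(f_1^{\circ m_1}(u_1),\dots,f_r^{\circ m_r}(u_r),T\bigr). \]
So $x=(x_\nu)\in\bB^*$ is algebraic over the field generated over $\Qbar$ by the $f_i^{\circ m_i}(u_i)$.

Along the ultrafilter, each $m_i$ is constant or tends to infinity, and each $m_i-m_{i'}$ is constant or tends to $\pm\infty$. Group the nonconstant $m_i$ into blocks with constant differences. There is at least one block, since $x$ is not constant. In the $j$-th block write $m_i=n_j+e_i$ with $e_i\geq0$ constant, and order the blocks so that $n_j-n_{j+1}\to\infty$.

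As $i$ runs over the $j$-th block, the numbers $a_i(n)=1/f_i^{\circ(n+e_i)}(u_i)$ form an orbit of the map $\tau_i\mapsto1/f_i(1/\tau_i)$. Lemma~\ref{construct} attaches a B\"ottcher orbit $y_j$ to it. Let $\bL_j$ be the algebraic closure of $\Qbar(y_{j+1}(n_{j+1}),\dots,y_s(n_s))$ in $\bB$. Then $x\in\bL_0$, $\bL_s=\Qbar$, and $\bL_j\subseteq\bL(d^{n_j})$ for $j\ge1$. Refinements do not change these fields. Applying Lemma~\ref{puiseux} for $j=1,\dots,s$ in turn, we obtain
\[ x=\kappa\prod_{j=1}^sF_j(y_j(n_j)), \]
with $\kappa\in\Qbar^*$ and $F_j$ monic over $\bL_j$.

By Proposition~\ref{key}, we have $F_j(y_j(l))=\mu_j^{d^l}$ for large $l$, where $\mu_j>0$ is a monomial in the numbers $b$ attached to $y_j$. The left side is algebraic, so $\mu_j$ is algebraic. By Lemma~\ref{construct}, some power of $\mu_j$ is a monomial in the limits $c_i$. These satisfy $c_i^{-d^l}=\varphi_i(f_i^{\circ(l+e_i)}(u_i))$ for large $l$, where $\varphi_i=x+\cdots$ is the B\"ottcher coordinate of $f_i$. Nguyen's theorem now gives $\mu_j=1$. Hence $x_\nu=\kappa$ for most $\nu$, which is impossible since the $x_\nu$ are distinct.
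\end{proof}

\begin{proof}[Proof of Corollary~\ref{integral}]
For (1), enlarge $S$, and take $E=T-P$ and $\Gamma$ the group of $S$-units. For (2), apply (1) to $P=x_1-x_2$. If there are infinitely many pairs, then $\cO_1\cap(\cO_2+\gamma)$ is infinite for some $\gamma\ne0$. The set $\cO_2+\gamma$ is an orbit of $f_2(x-\gamma)+\gamma$. By \cite{GTZ}, two nonlinear complex polynomials having orbits with infinite intersection have a common iterate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonsplit}]
Introduce the coordinates $\tau_{i,\alpha}=x^\alpha/x_i^d$, for $1\le i\le r$ and $\alpha\in\bN^r$ with $|\alpha|<d$. Then $\Phi_i/x_i^d=V_i(\tau)$, where $V_i$ is affine and $V_i(0)=c_i$. The map $\Phi$ is compatible with the map $\Lambda$ given by
\[ \tau_{i,\alpha}\longmapsto\tau_{i,\alpha}^d\,V_i^{-d}\prod_jV_j^{\alpha_j}. \]
The hypothesis on $u$ gives $|\tau_{i,\alpha}(u)|\le1/C$. For $C$ large, the orbit $a(n)=\tau(\Phi^{\circ n}(u))$ therefore has nonzero real coordinates and tends to $0$. Its height is $O(d^n)$. Each $1/x_i$ is one of the new coordinates.

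Let $P$ be an equation for $H$, and suppose that $P(\Phi^{\circ n}(u))$ is an $S$-unit for infinitely many $n$. We may take these to be of the form $n=2l_\nu+e$ with $e$ fixed. By Remark~\ref{signs} and Lemma~\ref{construct}, there is a B\"ottcher orbit $y$ of degree $d^2$ such that
\[ P(\Phi^{\circ(2l+e)}(u))=q(y(l))\qquad\text{for large }l, \]
where $q$ is a quotient of elements of $\Qbar\langle Y\rangle$. Apply Lemma~\ref{puiseux} to the sequence $(l_\nu)$, with $\bL=\Qbar$. Since evaluation is injective, we find that $q=\kappa F$ with $F$ monic, after a refinement. Proposition~\ref{key} then gives $q(y(l))=\kappa\mu^{d^{2l}}$ for some $\mu$ and \emph{all} large $l$.

Consequently $P\circ\Phi^{\circ2}-\kappa^{1-d^2}P^{d^2}$ vanishes at $\Phi^{\circ(2l+e)}(u)$ for all large $l$. These points are Zariski dense, since together with their images under $\Phi$ they make up all but finitely many points of the orbit. So $P\circ\Phi^{\circ2}=\kappa^{1-d^2}P^{d^2}$, and $(\Phi^{\circ2})^{-1}(H)=H$, contrary to the hypothesis.
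\end{proof}

\section{Two polynomials over a number field}\label{twomaps}

For the difference of two orbits a single scale suffices, and we can use the Subspace Theorem at any place. Recall that
\[ \log\max(1,|f^{\circ m}(u)|_v)=d^m\lambda_v+O(1),\qquad \hat h_f(u)=\sum_vn_v\lambda_v, \]
with $\lambda_v=0$ for almost all $v$. The B\"ottcher coordinate $\varphi$ of $f$ converges near infinity at every place (see \cite[\S2]{Ng}). By Becker and Bergweiler \cite{BB}, it is a transcendental function when $f$ is not special.

\begin{proposition}\label{ridout}
Let $f\in K[x]$ be nonspecial of degree $d\geq2$, let $u\in K$, and let $v$ be a place with $\lambda_v>0$. Let $\Gamma\subset K^*$ be finitely generated, and let $\epsilon,C>0$. Then there are only finitely many $m$ for which some $\gamma\in\Gamma$ satisfies
\[ h(\gamma)\le Cd^m,\qquad |\gamma/f^{\circ m}(u)-1|_v\le\exp(-\epsilon d^m). \]
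\end{proposition}

\begin{proof}
We may assume that $\epsilon\le\lambda_v$ and that $\varphi=\ell x+\cdots$ is defined over $K$. Suppose that there are infinitely many such $m$. Fix $k$, and put $D=d^k$, $x=f^{\circ(m-k)}(u)$ and $X=|x|_v$. Along a subsequence we have $\gamma=\gamma_0z^D$, with $\gamma_0$ fixed and $z\in\Gamma$. For large $m$ we have $h(x),h(z)\le C_1\log X$, where $C_1$ is independent of $k$.

We have $\varphi(x)^D=\ell f^{\circ m}(u)+O(1)$ at $v$. Passing to a further subsequence, we get
\begin{equation}\label{branch}
z/\kappa=\varphi(x)\bigl(1+O(X^{-\epsilon D/\lambda_v})\bigr),
\end{equation}
where $\kappa\in K_v$ is a fixed $D$-th root of $(\ell\gamma_0)^{-1}$.

Consider the polynomials $P(x,W)$ of degree less than $L$ in each variable. They form a space of dimension $N=L^2$. Since $\varphi$ is transcendental, this space has a basis $P_1,\dots,P_N$ over $K$ for which the Laurent series $P_i(x,\varphi(x))$ have degrees $\delta_1>\dots>\delta_N$. Then $\delta_i\le2L-i$. We first choose $L$, and then $k$, so that
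\[ N^2/2-2LN>2C_1L(N+1)[K:\bQ],\qquad 2L-\epsilon D/\lambda_v<\delta_N. \]
By \eqref{branch} and the second inequality, $|P_i(x,z/\kappa)|_v\asymp X^{\delta_i}$. In particular, no fixed nontrivial linear combination of the numbers $P_i(x,z/\kappa)$ vanishes for infinitely many $m$.

These numbers are the values of independent linear forms, with algebraic coefficients, at the vector $\xi=(x^az^{a'})_{0\le a,a'<L}\in K^N$. We have $h(\xi)\le2C_1L\log X$ and $\max_i|\xi_i|_v\geq1$. The first inequality gives
\[ \prod_{i=1}^N\left(\frac{|P_i(x,z/\kappa)|_v}{\max_j|\xi_j|_v}\right)^{n_v}\le e^{-(N+1)h(\xi)} \]
for large $m$. By the Subspace Theorem \cite[\S7.2]{BG}, the solutions of such an inequality lie in finitely many hyperplanes. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
After enlarging $S$, suppose that $\gamma=f^{\circ m}(u)-g^{\circ n}(w)$ is an $S$-unit for an infinite sequence of pairs. Under either hypothesis, the quantities $(d^m\lambda_v-e^n\lambda'_v)/(d^m+e^n)$ cannot tend to $0$ for every $v$. Indeed, that would make the two vectors proportional. If $d=e$, it would also give $d^{n-m}\to\hat h_f(u)/\hat h_g(w)$.

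So, after passing to a subsequence and possibly exchanging the two maps, there are $v$ and $\epsilon>0$ such that
\[ d^m\lambda_v-e^n\lambda'_v\ge2\epsilon(d^m+e^n). \]
Then $\lambda_v>0$, $e^n=O(d^m)$ and $m\to\infty$. It follows that $h(\gamma)=O(d^m)$, and that $|\gamma/f^{\circ m}(u)-1|_v\le\exp(-\epsilon d^m)$ for large $m$. This contradicts Proposition~\ref{ridout}.
\end{proof}

\section{Powering maps and Chebyshev polynomials}

Both kinds of special polynomial have to be excluded from Theorem~\ref{main}. An orbit of $x^d$ in $K^*$ lies in a cyclic group. For Chebyshev polynomials the failure is already visible with a linear form. Take $f(x)=x^3-3x$ and $g(x)=x^3+3x$, so that $f=T_3$ and $g$ is conjugate to $-T_3$. Then
\[ f^{\circ n}(5/2)=2^{3^n}+2^{-3^n},\qquad g^{\circ n}(-3/2)=-2^{3^n}+2^{-3^n}. \]
The difference is a power of $2$ for every $n$. So Chebyshev polynomials, which are allowed in the theorem of \cite{CSTZ} for a single map, give new exceptions when the maps differ.

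One also cannot replace finiteness of the set of values by finiteness of the set of parameters. If $\cO_1=\cO_2$, then $x_1-x_2+1$ takes the value $1$ infinitely often.

\section{Further questions}\label{questions}

The reality of the orbits and the condition on the degrees ensure that every function has a single dominant term. The condition on the degrees also makes that term a $D$-th power at all scales at once. We expect Theorem~\ref{main} to hold for all infinite algebraic orbits of nonspecial polynomials, but our method says nothing when two terms have comparable size.

Here are two test cases. For $f(x)=x^2+1$ and $g(x)=x^3+1$, is $f^{\circ m}(1)-g^{\circ n}(1)$ an $S$-unit only finitely often? The proof of Theorem~\ref{two} shows that, along any infinite sequence of such pairs, the ratio of the heights of the two terms tends to $1$. For $f(x)=x^2+i$, is the imaginary part of $f^{\circ n}(3)$ an $S$-unit only finitely often?

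For rational functions without an exceptional point there is no dominant term at any place. The question of \cite{CSTZ} for two such functions remains open.

\end{document}
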